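\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sixj}[6]{\begin{Bmatrix}#1&#2&#3\\#4&#5&#6\end{Bmatrix}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1:}}
\newcommand{\pf}{\smallskip\noindent\textbf{Proof:}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Fidelity thresholds for coherence and entanglement\\ under quantum cloning operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Some cloning machines create coherence and entanglement among their copies, and others do not. We find the fidelities above which every $1\to M$ qubit cloner has to create them. The best incoherent machine has fidelity $\frac12+[1+\sqrt{(M-1)^2+4}]/(6M)$. We construct a universal machine with fully separable output and fidelity $\frac12+1/(6x_M)$, where $x_M$ is the largest zero of a Legendre or Jacobi polynomial. For $M\le4$ and for all sufficiently large $M$, we prove that every better machine produces entanglement. Without entanglement, the advantage of cloning over measuring and preparing therefore drops from order $1/M$ to order $1/M^2$, and we show that this order holds in every fixed dimension. For phase covariant cloning the threshold is $\frac12+\frac14\sec\frac{\pi}{M+2}$, for every $M$. We also determine exactly which groups of copies of the optimal universal cloner are entangled, and the least entanglement that two copies of a given fidelity can have.
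\end{abstract}

\section{Introduction}

Entanglement and coherence~\cite{baumgratz} are two basic resources of quantum information processing. They are closely related, since the entanglement that an incoherent operation can create is limited by the coherence supplied to it~\cite{streltsov}. Quantum cloning~\cite{wz,bh} is a natural task in which to compare them. If a qubit is measured and $M$ copies are prepared from the outcome, the best mean fidelity is $2/3$. The optimal cloner reaches $2/3+1/(3M)$~\cite{gm}, and an advantage of this kind always disappears as $M\to\infty$~\cite{ba,cd}.

Goswami, Adhikari and Majumdar~\cite{gam} examined both resources at the output of several $1\to2$ machines. They found that the Wootters--Zurek (W-Z) machine is incoherent and leaves the copies unentangled, whereas the optimal Bu\v{z}ek--Hillery (B-H) machine is coherent and gives concurrence $1/3$ for every input. They also proved that, for a class of two qubit outputs, the concurrence is at most the $l_1$ norm of coherence. Related studies of particular machines are Refs.~\cite{karmakar,chakrabarty}.

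The closest work on more than two copies is that of Bru\ss{} and Macchiavello~\cite{bm}. They showed that two copies of the optimal $1\to M$ cloner are separable when $M\ge3$, and that three copies have a positive partial transpose (PPT) when $M\ge5$. They noted that a full description would require groups of every size. For equatorial inputs, Fan {\it et al.}~\cite{fan} found that the optimal $1\to2$ machine has a separable output. Thus entanglement among the copies is not always needed, even for optimal cloning.

These works treat given machines or families of machines. Here we optimize over all machines, and ask how good the copies can be when coherence or entanglement is forbidden. For universal qubit cloning the answer is
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
Machines & Optimal fidelity & Excess over $2/3$\\ \hline
incoherent & $\frac12+\big[1+\sqrt{(M-1)^2+4}\big]/(6M)$ & $\sim 1/(3M^2)$\\
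separable output & $\frac12+1/(6x_M)$ & $\sim\kappa^2/(3M^2)$\\
unrestricted~\cite{gm} & $\frac23+1/(3M)$ & $1/(3M)$\\ \hline
\end{tabular}
\end{center}
Here $\kappa\approx2.4048$ is the first zero of the Bessel function $J_0$. The value in the second row is attained for every $M$. We prove it optimal for $M\le4$ and for all sufficiently large $M$, and for every $M$ among machines with output in the symmetric subspace.

Section 2 treats incoherent machines. In section 3 we construct the machine with separable output. In section 4 we show that better machines must generate entanglement, and derive the consequences for groups of copies, for higher dimensions and for the relation between concurrence and coherence. Section 5 solves the phase covariant problem, and section 6 concludes.

\section{Cloning under incoherent quantum operations}

A $1\to M$ machine, with its ancilla traced out, is a completely positive trace preserving map $\Lambda$ from one system to $M$ systems of the same dimension. These are qubits unless stated otherwise. We write $\psi=\ket\psi\bra\psi$, and $\Lambda(\psi)_i$ for the state of copy $i$. The fidelity is averaged over the copies and over uniformly distributed pure inputs,
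\begin{equation}
F=\frac1M\sum_i\int d\psi\,\bra\psi\Lambda(\psi)_i\ket\psi .
\end{equation}
For qubits $F=(1+\eta)/2$, where the mean shrinking factor is
\begin{equation}
\eta=\frac1{6M}\sum_{i}\sum_{\mu=x,y,z}\Tr\big[\Lambda(\sigma_\mu)\,\sigma_\mu^{(i)}\big].
\label{eta}
\end{equation}
We say that $\Lambda$ has \emph{separable output} if $\Lambda(\psi)$ is a mixture of $M$-fold product states for every $\psi$. We call it \emph{incoherent} if it sends $\ket0$ and $\ket1$ to states that are diagonal in the computational basis. This is the widest class of incoherent operations. The machine that attains the following bound has incoherent Kraus operators, so the definition of Ref.~\cite{baumgratz} gives the same optimum.

\result{1} \emph{For every $M$, the largest fidelity of an incoherent machine is}
\begin{equation}
F_{\rm inc}(M)=\frac12+\frac{1+\sqrt{(M-1)^2+4}}{6M}.
\end{equation}

\pf Let $a_u$ and $b_w$ be the diagonal entries of $\Lambda(\ket0\bra0)$ and $\Lambda(\ket1\bra1)$, where $u,w$ are strings of $M$ bits. Positivity of the Choi matrix gives $\bra u\Lambda(\ket0\bra1)\ket w=\sqrt{a_ub_w}\,T_{uw}$ for some matrix $T$ with $\|T\|\le1$. Let $|u|$ be the number of ones in $u$, and write $u\prec w$ if $w$ arises from $u$ by changing one $0$ into a $1$. Then Eq.~(\ref{eta}) reads
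\begin{equation}
3M\eta=\sum_ua_u\big(\tfrac M2-|u|\big)+\sum_wb_w\big(|w|-\tfrac M2\big)
+2\,{\rm Re}\sum_{u\prec w}\sqrt{a_ub_w}\,T_{uw}.
\end{equation}
For $0\le k\le M-1$, collect the terms with $|u|=k$ and $|w|=k+1$. Let $a$ and $b$ be the sums of the corresponding $a_u$ and $b_w$. The rows of $T$ have norm at most one, so within this group
\[
\sum_{u\prec w}\sqrt{a_ub_w}\,|T_{uw}|\le\Big(\sum_{u\prec w}a_u|T_{uw}|^2\Big)^{1/2}\Big(\sum_{u\prec w}b_w\Big)^{1/2}\le\sqrt{(k+1)ab}.
\]
Using the columns gives the same bound with $M-k$ in place of $k+1$. The group is thus bounded by a quadratic form in $(\sqrt a,\sqrt b)$, whose largest eigenvalue is
\[
\tfrac12+\sqrt{\big(\tfrac{M-1}2-k\big)^2+\min\{k+1,M-k\}}.
\]
This is unchanged by $k\to M-1-k$. For $k\le(M-1)/2$ the radicand differs from its value at $k=0$ by $k(k+2-M)\le0$. The weights $a+b$ of all groups add up to at most $2$, and the two terms outside the groups are nonpositive. Hence $3M\eta\le1+\sqrt{(M-1)^2+4}$.

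For equality take the two Kraus operators
\begin{align*}
&\big(\cos\theta\ket0\bra0+\sin\theta\ket1\bra1\big)\otimes\ket0^{\otimes(M-1)},\\
&\big(\sin\theta\ket0\bra0+\cos\theta\ket1\bra1\big)\otimes\ket1^{\otimes(M-1)}.
\end{align*}
They give $3M\eta=1+2\sin2\theta+(M-1)\cos2\theta$, and the maximum over $\theta$ equals the bound. \done

This machine performs a weak measurement of the kind studied by Banaszek~\cite{banaszek}, keeps the disturbed qubit, and prepares the other copies from the outcome. The W-Z machine is the case $\theta=0$, with $F=2/3$. For two copies the optimum is $(7+\sqrt5)/12\approx0.770$. The output is separable, but a coherent machine can do better without entanglement, as we show next.

\section{A universal cloning machine with separable output}

Put $p=\lceil M/2\rceil$ and $q=\lfloor M/2\rfloor$. Let $x_M$ be the largest zero of the Jacobi polynomial $P^{(0,p-q)}_{q+1}$, which for even $M$ is the Legendre polynomial $P_{M/2+1}$. Thus
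\[
x_2=1/\sqrt3,\qquad x_3=(1+\sqrt6)/5,\qquad x_4=\sqrt{3/5}.
\]
If $\cos\theta_N$ is the largest zero of $P_N^{(0,b)}$ with $b$ fixed, then $N\theta_N\to\kappa$ \cite[Theorem 8.1.2]{szego}. In particular,
\begin{equation}
1-x_M\sim2\kappa^2/M^2 .
\label{asym}
\end{equation}

\result{2} \emph{For every $M$ there is a machine with separable output, supported on the symmetric subspace, that copies every pure input with fidelity}
\begin{equation}
F_M=\frac12+\frac1{6x_M}.
\end{equation}

\pf For later use we work in dimension $d$. Write $t=|\braket{\psi|\phi}|^2$ and consider
\begin{equation}
\Lambda_\tau(\psi)=\frac d{1-d\tau}\int d\phi\,(t-\tau)\,\phi^{\otimes M}.
\label{machine}
\end{equation}
At $\tau=0$ this measures the input and prepares $M$ copies of the estimate. For $\tau>0$ the weight is negative on states almost orthogonal to $\psi$. We choose $\tau$ so that $M$ copies cannot reveal this negativity.

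The variable $t$ has density $(d-1)(1-t)^{d-2}$ on $[0,1]$. Take a quadrature rule for this density that has positive weights, has nodes in $[0,1]$ and is exact up to degree $M+1$. Let $\tau$ be its smallest node. The average of $\phi^{\otimes M}$ at fixed $t$ is a separable state and a polynomial of degree at most $M$ in $t$. The rule therefore writes the integral in Eq.~(\ref{machine}) as a nonnegative combination of separable states.

Next, $\int d\phi\,\phi^{\otimes N}$ is the normalized projector onto the symmetric subspace. Using this for $N=M$ and $N=M+1$ shows that the integral is a positive multiple of
\begin{equation}
P_{\rm sym}\Big[\sum_i\psi^{(i)}+\big(1-(M+d)\tau\big)I\Big]P_{\rm sym}.
\label{mix}
\end{equation}
We have just seen that this operator is positive, and $\sum_i\psi^{(i)}$ annihilates a symmetric vector. Hence $\tau\le1/(M+d)$. By Eq.~(\ref{mix}), $\Lambda_\tau$ is then a mixture of the optimal cloner~\cite{gm,werner} and a constant channel, so it is a valid machine. The moments $\int d\phi\,t=1/d$ and $\int d\phi\,t^2=2/[d(d+1)]$ give
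\begin{equation}
F=\frac2{d+1}+\frac{d-1}{d+1}\,\frac{\tau}{1-d\tau}.
\label{Ftau}
\end{equation}

For $d=2$ the variable $z=2t-1$ is uniform on $[-1,1]$. For even $M$ use the Gauss rule with $q+1$ nodes. For odd $M$ use the Radau rule, whose nodes are $z=1$ and the zeros of $P^{(0,1)}_{q+1}(-z)$. Both rules are exact up to degree $M+1$ and have smallest node $-x_M$. So $\tau=(1-x_M)/2$, and Eq.~(\ref{Ftau}) gives $F_M$. \done

The connection between moment problems and the separability of mixtures of Dicke states is known~\cite{yu}. The numbers $x_M$, and the tridiagonal matrix used below, also occur in the optimal encoding of a direction in $M$ spins~\cite{peres,bagan}.

\section{Generation of entanglement by accurate cloning}

We call a division of the copies into groups of $p$ and $q$ a \emph{balanced cut}. Separable states are PPT across every cut.

\result{3} \emph{There is an absolute constant $M_0$ with the following property. Let $M\le4$ or $M\ge M_0$. If the output of a machine is PPT across all balanced cuts for all inputs, then $F\le F_M$. If the outputs are also supported on the symmetric subspace, this bound holds for every $M$.}

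\pf We split the output into sectors of total spin and test its partial transpose on a single vector. The test gives the bound exactly in the symmetric sector. The main task is to show that the other sectors cannot help. Write $x=x_M$, $n=M/2$ and $\epsilon=(p-q)/2\in\{0,\frac12\}$.

\smallskip\noindent\emph{Step 1: symmetry.}
Average $\Lambda$ over permutations of the copies and over simultaneous rotations of the input and all copies. This preserves $F$ and the hypotheses. Let $\Pi_S$ project onto total spin $S=n-r$, where $0\le r\le q$. This spin has multiplicity $N_S=\frac{2S+1}{M+1}\binom{M+1}r$. By Schur--Weyl duality and the Wigner--Eckart theorem, $\Lambda(I)$ is a linear combination of the $\Pi_S$, and $\Lambda(\sigma_z)$ is a linear combination of the $\Pi_SJ_z$. Therefore
\begin{equation}
\rho:=\Lambda(\ket0\bra0)=\sum_S\pi_S\,\omega_S,\qquad
\omega_S=\frac{\Pi_S(I+\beta_SJ_z)}{(2S+1)N_S}.
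\label{blocks}
\end{equation}
Here the $\pi_S$ are probabilities, positivity gives $|\beta_S|\le1/S$, and we set $\beta_0=0$. Since $\eta=\Tr(\rho J_z)/n$,
\begin{equation}
3\eta=\sum_S\pi_S\,\beta_S\,\frac{S(S+1)}n .
\label{etablocks}
\end{equation}

\smallskip\noindent\emph{Step 2: partial transposition of one sector.}
Let $\Gamma$ be time reversal, $\vec\sigma\to-\vec\sigma$, on the last $q$ qubits. It is unitarily equivalent to their transposition, so $\Gamma(\rho)\ge0$. Let $V$ be the subspace symmetric within each of the two groups. Compression to $V$ commutes with $\Gamma$. The space $V$ consists of two spins $j_1=p/2$ and $j_2=q/2$, and contains each total spin $\ell=n-s$, $0\le s\le q$, once. Denote its spin projectors by $P_\ell$.

We use the following facts from Breuer~\cite{breuer}. The rotation invariant operators on $V$ have a basis $Q_\nu$, $0\le\nu\le q$, such that $\Tr Q_\nu Q_{\nu'}=(2\nu+1)\delta_{\nu\nu'}$, $\Gamma(Q_\nu)=(-1)^\nu Q_\nu$ and
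\[
Q_\nu=(2\nu+1)\sum_\ell(-1)^{n+\ell}\sixj{j_1}{j_2}{\ell}{j_2}{j_1}{\nu}P_\ell .
\]
Expand $P_S$ in this basis. By Racah's sum rule~\cite{edmonds}, the eigenvalue of $\Gamma(P_S)/(2S+1)$ at spin $\ell$ is
\[
\sum_\nu(-1)^{M+S+\ell+\nu}(2\nu+1)\sixj{j_1}{j_2}{S}{j_2}{j_1}{\nu}\sixj{j_1}{j_2}{\ell}{j_2}{j_1}{\nu}
=(-1)^M\sixj{j_1}{j_2}{S}{j_1}{j_2}{\ell}.
\]
Put $\Delta_r=r!\,(p-r)!\,(q-r)!/(M+1-r)!$. Racah's explicit formula~\cite{edmonds} turns the last expression into
\[
\Delta_r\Delta_s\sum_k\frac{(-1)^k\,(M+1-k)!}{k!\,(r-k)!^2\,(s-k)!^2\,(p-r-s+k)!\,(q-r-s+k)!}.
\]
Dividing by $N_S$ and regrouping the factorials, we obtain
\begin{equation}
T:=\frac{\Gamma(P_S)}{(2S+1)N_S}=\sum_\ell\lambda_\ell\,a_\ell\,P_\ell,\qquad
\lambda_\ell=\frac{p!\,q!}{s!\,(M+1-s)!},
\end{equation}
where
\begin{equation}
a_\ell=\frac{M+1}{2S+1}\sum_{k=0}^r(-1)^k\,\frac{h_k(p)\,h_k(q)}{\binom{M+1}k},\qquad
h_k(m)=\frac{\binom sk\binom{m-s}{r-k}}{\binom mr}.
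\label{a}
\end{equation}
The $h_k(m)$ are hypergeometric probabilities. We leave the dependence of $a_\ell$ on $r$ implicit, and note that $a_\ell=1$ when $r=0$.

Finally, $P_SJ_z=\frac12\{J_{1z}+J_{2z},P_S\}$. So the compression of $\Gamma(\omega_S)$ to $V$ is
\begin{equation}
T+\tfrac12\beta_S\{K,T\},\qquad K=J_{1z}-J_{2z}.
\label{compress}
\end{equation}

\smallskip\noindent\emph{Step 3: the test vector.}
Let $\ket\ell\in V$ have spin $\ell$ and magnetic number $-\epsilon$. With suitable phases, the nonzero matrix elements of $K$ between these vectors are~\cite{edmonds}
\[
\bra\ell K\ket\ell=-(n+1)\delta_\ell,\qquad
\bra{\ell-1}K\ket\ell=\bra{\ell}K\ket{\ell-1}=-\gamma_\ell\sqrt{(n+1)^2-\ell^2},
\]
where
\[
\delta_\ell=\frac{\epsilon^2}{\ell(\ell+1)}\quad(\delta_0=0),\qquad
\gamma_\ell=\frac{\ell^2-\epsilon^2}{\ell\sqrt{4\ell^2-1}}\quad(\gamma_\epsilon=0).
\]
The symmetric tridiagonal matrix with entries $\delta_\ell,\gamma_\ell$, $\epsilon\le\ell\le n$, is the recurrence matrix of the orthonormal polynomials for the weight $(1+z)^{2\epsilon}$ on $[-1,1]$. Its largest eigenvalue is therefore $x$. Let $(v_\ell)$ be the corresponding positive unit eigenvector, extended by zero, and put $e_\ell=\gamma_\ell v_\ell v_{\ell-1}\ge0$. The eigenvalue equation gives
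\begin{equation}
e_\ell+e_{\ell+1}=(x-\delta_\ell)v_\ell^2\le v_\ell^2 .
\label{eig}
\end{equation}
Our test vector is $\ket\Psi=\sum_\ell v_\ell\lambda_\ell^{-1/2}\ket\ell$. Since $\lambda_\ell/\lambda_{\ell-1}=(n+1-\ell)/(n+1+\ell)$,
\[
-\bra\Psi TK\ket\Psi=\sum_\ell a_\ell\big[(n+1)\delta_\ell v_\ell^2+(n+1-\ell)e_\ell+(n+2+\ell)e_{\ell+1}\big].
\]
With Eqs.~(\ref{compress}) and (\ref{eig}) this yields
\begin{equation}
\bra\Psi\Gamma(\omega_S)\ket\Psi=A-\beta_S\big[(n+1)xA-D\big],
\end{equation}
where
\begin{equation}
A=\sum_\ell a_\ell v_\ell^2,\qquad
D=\sum_\ell a_\ell\big[\ell e_\ell-(\ell+1)e_{\ell+1}\big]=\sum_{\ell>\epsilon}\ell e_\ell\,(a_\ell-a_{\ell-1}).
\label{AD}
\end{equation}

We claim that in every sector
\begin{equation}
\bra\Psi\Gamma(\omega_S)\ket\Psi\le1-x\beta_S\frac{S(S+1)}n .
\label{claim}
\end{equation}
Averaging this with the weights $\pi_S$ and using Eq.~(\ref{etablocks}) gives $0\le1-3x\eta$, which is $F\le F_M$. For $r=0$ we have $A=1$ and $D=0$, so Eq.~(\ref{claim}) is an equality. This proves the statement about the symmetric subspace, and covers $M=1$.

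For $r\ge1$ define
\[
R=\big[(n+1)x-S\big]A-D,\qquad \xi=\frac{x(S+1)}n\le1-\frac{r-1}n .
\]
Both sides of Eq.~(\ref{claim}) are affine in $\beta_S$, so it suffices to check $\beta_S=\pm1/S$. The conditions to be proved are
\begin{equation}
-R\le S(1-\xi)\ \text{ and }\ 2A+R/S\le1+\xi\quad(S>0),\qquad\quad A\le1\quad(S=0).
\label{cond}
\end{equation}

\smallskip\noindent\emph{Step 4: $M\le4$.}
Eqs.~(\ref{a}) and (\ref{AD}) give the following values, with $\ell$ increasing from left to right.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccccc}
\hline
$M$&$S$&$v_\ell^2$&$a_\ell$&$A$&$R$\\ \hline
$2$&$0$&$\frac12,\ \frac12$&$-1,\ 3$&$1$&\\
$3$&$\frac12$&$\frac12+\frac{\sqrt6}{18},\ \frac12-\frac{\sqrt6}{18}$&$-\frac14,\ 2$&$1-\frac{5x}8$&$\frac{5x-4}8$\\
$4$&$1$&$\frac5{18},\ \frac12,\ \frac29$&$-\frac13,\ \frac13,\ \frac53$&$\frac49$&$\frac{5x-4}9$\\
$4$&$0$&$\frac5{18},\ \frac12,\ \frac29$&$\frac12,\ -1,\ 5$&$\frac34$&\\ \hline
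\end{tabular}
\end{center}
In both rows with $S>0$ we have $\xi=x$. All the conditions (\ref{cond}) follow from $0<x<1$.

\smallskip\noindent\emph{Step 5: bounds on the eigenvector.}
Write $v_\ell=y_\ell\sqrt{(2\ell+1)/Z}$, with $Z$ chosen so that $y_\epsilon=1$. Then $y_{n+1}=0$. With $c_\ell=\ell-\epsilon^2/\ell$ and $c_\epsilon=0$, the eigenvalue equation becomes
\[
c_{\ell+1}(y_\ell-y_{\ell+1})-c_\ell(y_{\ell-1}-y_\ell)=(1-x)(2\ell+1)y_\ell .
\]
Summing from $\epsilon$ to $\ell$ shows that $y$ decreases, so $y_\ell\le1$. Since $\sum_{k=\epsilon}^\ell(2k+1)=(\ell+1)c_{\ell+1}$, the same sum and Eq.~(\ref{asym}) give
\[
0\le y_\ell-y_{\ell+1}\le(1-x)(\ell+1)=O(1/n).
\]
Hence $y_{n-s}=O((s+1)/n)$. Also $y_\ell\ge1/2$ for all $\ell$ up to a fixed positive fraction of $n$, so $Z=\sum_\ell(2\ell+1)y_\ell^2$ is at least a constant times $n^2$. From $\ell e_\ell=(\ell^2-\epsilon^2)y_\ell y_{\ell-1}/Z$ we get
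\[
\ell e_\ell-(\ell+1)e_{\ell+1}=\frac{y_\ell}Z\big[(\ell^2-\epsilon^2)(y_{\ell-1}-y_{\ell+1})-(2\ell+1)y_{\ell+1}\big].
\]
It follows, with absolute constants and $\ell=n-s$, that
\begin{equation}
v_\ell^2=O\Big(\frac{(s+1)^2}{n^3}\Big),\qquad
\big|\ell e_\ell-(\ell+1)e_{\ell+1}\big|=O\Big(\frac{s+1}{n^2}\Big).
\label{vbounds}
\end{equation}

\smallskip\noindent\emph{Step 6: large $r$.}
Let $(z)_i$ denote the rising factorial. Vandermonde's identity in the form $\sum_s\binom{s+i}{k+i}\binom{q-s}{r-k}=\binom{q+i+1}{r+i+1}$ gives
\[
\sum_{s=0}^q(s+1)_i\,h_k(q)=(k+1)_i\,\frac{(q+1)_{i+1}}{(r+1)_{i+1}}.
\]
In Eq.~(\ref{a}) we have $h_k(p)\le1$, and $\binom{M+1}k\ge2^k$ because $k\le M/2$. Summing over $k$, we find
\[
\sum_s(s+1)^i|a_{n-s}|=O\Big(\frac n{2S+1}\Big(\frac nr\Big)^{i+1}\Big),\qquad i=1,2.
\]
Combine this with Eqs.~(\ref{AD}) and (\ref{vbounds}), and with $(n+1)x-S=r+1+O(1/n)$. For an absolute constant $c$ and all $1\le r\le q$, we obtain
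\[
|A|\le\frac{cn}{(2S+1)r^3},\qquad |R|\le\frac{cn}{(2S+1)r^2}.
\]
If $r\le n/2$, these bounds are at most $c/r^3$ and $c/r^2$. If $r>n/2$, they are at most $8c/n^2$ and $4c/n$. So there is a constant $r_0\ge2$ such that, for all large $n$ and all $r\ge r_0$,
\[
|A|\le\frac14,\qquad\text{and}\qquad |R|\le\frac{S(r-1)}{2n}\ \text{ whenever } S\ge\frac12 .
\]
These inequalities imply the conditions (\ref{cond}).

\smallskip\noindent\emph{Step 7: bounded $r$.}
Fix $1\le r<r_0$ and put $u=\ell/n$. By Eq.~(\ref{a}), $a_\ell$ is a polynomial in $u$ of degree at most $2r$, whose coefficients differ from those of $u^{2r}$ by $O(1/n)$. Thus
\[
a_\ell=u^{2r}+O(1/n),\qquad \ell(a_\ell-a_{\ell-1})=2ru^{2r}+O(1/n).
\]
Let $m_r=\sum_\ell v_\ell^2u^{2r}$. Then $A=m_r+O(1/n)$ and $D=O(1)$. Moreover, by Eq.~(\ref{eig}),
\[
D=r\sum_\ell(e_\ell+e_{\ell+1})u^{2r}+O(1/n)\le r\,m_r+O(1/n).
\]
Hence $R=O(1)$ and $R\ge m_r-O(1/n)$. By Eq.~(\ref{vbounds}), each of the probabilities $v_\ell^2$ is $O(1/n)$. They therefore cannot concentrate near $u=0$ or near $u=1$, and $m_r$ stays bounded away from both $0$ and $1$.

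For large $n$ it follows that $R>0$, which gives the first condition in (\ref{cond}). The second holds because $2A+R/S=2m_r+O(1/n)$, whereas $1+\xi=2-O(1/n)$. Only finitely many $r$ are involved, so a single $M_0$ serves for all sectors. \done

Results 2 and 3 establish the second row of the table in the Introduction. They also settle, for groups of every size, the question raised in Ref.~\cite{bm} in the case of one input qubit.

\result{4} \emph{Let $2\le k\le M$. For any pure input, $k$ copies of the optimal universal $1\to M$ cloner are fully separable if $x_k\le M/(M+2)$. Otherwise they violate the PPT condition across a balanced cut. The smallest entangled group has $(\kappa+o(1))\sqrt M$ copies.}

\pf By Eq.~(\ref{mix}), the optimal cloner is $\Lambda_\tau$ with $\tau=1/(M+2)$. Its $k$ copy marginal is Eq.~(\ref{machine}) with $\phi^{\otimes k}$ in place of $\phi^{\otimes M}$. The quadrature argument shows that this is separable if $\tau\le(1-x_k)/2$, that is, if $x_k\le M/(M+2)$. Otherwise it is a $1\to k$ machine with output in the symmetric subspace and $F>F_k$. By Result 3 it violates the PPT condition for some input, and by covariance for every pure input. The last statement follows from Eq.~(\ref{asym}). \done

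For $k=2$ and $k=3$ the criterion reads $M\ge3$ and $M\ge5$, in agreement with Ref.~\cite{bm}. We turn next to systems of higher dimension, where measuring and preparing gives $F=2/(d+1)$ and unrestricted cloning gains a term of order $1/M$~\cite{werner}.

\result{5} \emph{Fix $d\ge2$, and let $F_{d,M}$ be the largest fidelity of a $1\to M$ machine with separable output in dimension $d$. With an absolute constant $c$,}
\begin{equation}
\Big(\frac{d-1}{d+1}\,\kappa^2-o(1)\Big)\frac1{M^2}\le F_{d,M}-\frac2{d+1}\le\frac{c\,d^2}{M^2}.
\end{equation}

\pf For the lower bound, use the Gauss rule with $p+1$ nodes in the proof of Result 2. Its nodes are the zeros of $P^{(0,d-2)}_{p+1}(1-2t)$, so $\tau\sim\kappa^2/M^2$, and Eq.~(\ref{Ftau}) applies.

For the upper bound, average the machine as in Step 1. For the input $\ket0$, each copy is then found in $\ket0$ with probability $F$ and in $\ket1$ with probability $F'=(1-F)/(d-1)$. Restrict the inputs to the span of $\ket0$ and $\ket1$. Measure whether each copy lies in this span, and keep the $L$ copies that do. By covariance, the distribution of $L$ is the same for all these inputs. Conditioned on $L$, we therefore have a covariant $1\to L$ qubit machine, and its output is separable.

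By Result 3 and Eq.~(\ref{asym}), there is a constant $c'$ such that the shrinking factor of this machine obeys $\eta_L\le\frac13+\frac{c'}{L(L+1)}$ for all $L\ge1$. The finitely many $L<M_0$ are absorbed into $c'$. Now $\mathbb E[L]=M(F+F')$ and $\mathbb E[L\eta_L]=M(F-F')$, so
\[
\frac{d+1}{d-1}\Big(F-\frac2{d+1}\Big)=F-2F'\le\frac{3c'}{2M}\,\mathbb E\frac1{L+1}.
\]
To bound the last expectation, use $\Lambda(\ket0\bra0)\le d\,\Lambda(I/d)$. The state $\Lambda(I/d)$ is a mixture of pure product states, each rotated by $U^{\otimes M}$ with $U$ Haar random. For such a product state let $t_i$ be the probability that copy $i$ is kept. Then
\[
\mathbb E\frac1{L+1}=\int_0^1\prod_i(1-t_iz)\,dz\le\frac1{\sum_it_i}\le\frac1{M^2}\sum_i\frac1{t_i}.
\]
For $d\ge3$ each $t_i$ has the Beta$(2,d-2)$ distribution, and for $d=2$ it equals $1$. In both cases the Haar average of $1/t_i$ is $d-1$. So the expectation for the input $\ket0$ is at most $d(d-1)/M$, and the bound follows. \done

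For two copies we can also say how much entanglement is required. Let $C$ denote the concurrence and $C_{l_1}(\rho)=\sum_{i\ne j}|\rho_{ij}|$ the $l_1$ norm of coherence. For the machines below, the inequality $C\le C_{l_1}$ of Ref.~\cite{gam} sharpens to an identity that involves the quality of the copies.

\result{6} \emph{A symmetric, rotation covariant $1\to2$ machine with $\eta\ge1/2$ sends the inputs $\ket0$ and $\ket1$ to states with $2\eta-1\le C_{l_1}\le1/3$ and
\begin{equation}
C=\max\Big\{0,\ C_{l_1}-\sqrt{\tfrac14(1+C_{l_1})^2-\eta^2}\Big\}.
\label{identity}
\end{equation}
For an arbitrary $1\to2$ machine with $1/\sqrt3\le\eta\le2/3$, the concurrence averaged over pure inputs is at least $\frac13-\sqrt{\frac49-\eta^2}$. Some machine has exactly this concurrence for every pure input.}

\pf In Eq.~(\ref{blocks}) write $\pi_1=w$ and $\beta_1=\beta$. Then $\eta=2w\beta/3$, so $w\ge3\eta/2\ge3/4$. The populations of $\ket{00}$ and $\ket{11}$ are $\rho_\pm=w(1\pm\beta)/3$. The only coherence is between $\ket{01}$ and $\ket{10}$, and $C_{l_1}=4w/3-1$. For states of this form, $C=\max\{0,C_{l_1}-2\sqrt{\rho_+\rho_-}\}$~\cite{ow}. This gives Eq.~(\ref{identity}) and the range of $C_{l_1}$.

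The right side of Eq.~(\ref{identity}) is nonincreasing in $C_{l_1}$ as long as $3(1+C_{l_1})^2\le16\eta^2$. For $\eta\ge1/\sqrt3$ this covers the whole range, so the minimum lies at $C_{l_1}=1/3$. It is attained by $\Lambda_\tau$ for a suitable $\tau\le1/4$. For an arbitrary machine, the averaging of Step 1 preserves $\eta$ and, by convexity, does not increase the mean concurrence. \done

The constant concurrence $1/3$ of the optimal B-H machine is the end point $\eta=2/3$ of this curve. The curve starts from zero at $F_2=\frac12+\frac1{2\sqrt3}\approx0.789$.

\section{Entanglement in the case of phase covariant cloning}

We now restrict the inputs to the equator, $\ket{\chi_\varphi}=(\ket0+e^{i\varphi}\ket1)/\sqrt2$, and average the fidelity over $\varphi$. Separability is required for these inputs only. No symmetry of the machine is assumed.

\result{7} \emph{For every $M$, the largest equatorial fidelity of a machine whose output is fully separable for all equatorial inputs is}
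\begin{equation}
F_M^{\rm eq}=\frac12+\frac1{4\cos\alpha},\qquad\alpha=\frac\pi{M+2}.
\end{equation}

\pf Put $s_k=\sin[(k+1)\alpha]$. Then $s_{-1}=s_{M+1}=0$ and $s_{k-1}+s_{k+1}=2s_k\cos\alpha$. Fej\'er's classical extremal polynomial can be written as
\[
\frac{\big|\sum_{k=0}^M(-1)^ks_ke^{ik\theta}\big|^2}{\sum_{k=0}^Ms_k^2}={\rm Re}\,f(e^{i\theta}),\qquad f(\zeta)=\sum_{k=0}^Mf_k\zeta^k,
\]
and the recurrence gives $f_0=1$ and $f_1=-2\cos\alpha$. By the minimum principle, ${\rm Re}\,f\ge0$ on the closed unit disc.

Let $E_k$ be the average, over all sets of $k$ copies, of the product of the operators $2\ket0\bra1$ on those copies. Set $W=\sum_kf_kE_k$. In a product state, $\langle W\rangle$ is a symmetric polynomial in the numbers $\zeta_i=2\langle\,\ket0\bra1\,\rangle_i$, and it is affine in each of them. These numbers lie in the closed unit disc. The Grace--Walsh--Szeg\H{o} theorem~\cite{rs} states that such a polynomial takes the same value at some point $(\zeta,\dots,\zeta)$ with $|\zeta|\le1$. That value is $f(\zeta)$. Hence ${\rm Re}\,\langle W\rangle\ge0$ in all separable states.

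Apply this to $\Lambda(\chi_\varphi)$ after rotating every copy by $-\varphi$ about the $z$ axis, and average over $\varphi$. We get
\[
{\rm Re}\sum_kf_k\,\mu_k\ge0,\qquad
\mu_k=\int\frac{d\varphi}{2\pi}\,e^{-ik\varphi}\,\Tr\big[\Lambda(\chi_\varphi)E_k\big].
\]
By linearity $\Lambda(\chi_\varphi)$ contains only the frequencies $0$ and $\pm1$, so $\mu_k=0$ for $k\ge2$. Also $\mu_0=1$ and ${\rm Re}\,\mu_1=2F-1$. Thus $1-2(2F-1)\cos\alpha\ge0$, which is $F\le F^{\rm eq}_M$.

To attain the bound, let $b_k=2^{-M}\binom Mk$ and
\[
u_k=\frac{b_k\,s_{k+1}}{s_k\cos\alpha},\qquad w_k=\frac{b_k\,s_{k-1}}{s_k\cos\alpha},\qquad0\le k\le M.
\]
We have $u_M=w_0=0$, $u_k+w_k=2b_k$ and $u_k=w_{M-k}$. So both sequences are probability distributions. If $\ket{D_k}$ is the symmetric state of $M$ qubits with $k$ ones, then
\begin{equation}
\ket0\to\sum_{k=0}^{M-1}\sqrt{u_k}\,\ket{D_k}\ket k,\qquad
\ket1\to\sum_{k=0}^{M-1}\sqrt{w_{k+1}}\,\ket{D_{k+1}}\ket k
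\label{pc}
\end{equation}
is an isometry. Trace out the machine states $\ket k$ and use $u_kw_{k+1}=b_kb_{k+1}/\cos^2\alpha$. Comparing matrix elements in the basis $\ket{D_k}$ gives
\[
\Lambda(\chi_\varphi)=\int\frac{d\theta}{2\pi}\Big(1+\frac{\cos(\theta-\varphi)}{\cos\alpha}\Big)\chi_\theta^{\otimes M},
\]
which has fidelity $F_M^{\rm eq}$. The integrand is a trigonometric polynomial of degree $M+1$. The integral therefore equals its average over the $M+2$ equally spaced points $\theta=\varphi+\pi+(2i+1)\alpha$, $0\le i\le M+1$. At these points $\cos(\theta-\varphi)\ge-\cos\alpha$, so all weights are nonnegative and the output is separable. \done

For $M=2$, Eq.~(\ref{pc}) is the optimal phase covariant cloner, whose separable output was noticed in Ref.~\cite{fan}. This case is exceptional. The unrestricted optimum is $\frac12+\frac14\sqrt{1+2/M}$ for even $M$ and $\frac12+\frac14(1+1/M)$ for odd $M$~\cite{fan}. For $M\ge3$ we have $\sin^2\alpha<\alpha^2<2/(M+2)$, so both expressions exceed $F^{\rm eq}_M$. Every optimal phase covariant machine with three or more copies must therefore entangle them. Without entanglement, the excess over the value $3/4$ obtained by measuring and preparing is asymptotic to $\pi^2/(8M^2)$, compared with $1/(4M)$.

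\section{Conclusions}

We have replaced the study of individual cloning machines by thresholds that apply to all of them. A universal qubit cloner must be coherent once its fidelity exceeds $F_{\rm inc}(M)$, and a phase covariant cloner must entangle its copies once its fidelity exceeds $F_M^{\rm eq}$. For $M\le4$ and all large $M$, a universal cloner must entangle its copies above $F_M$. Explicit machines attain each threshold. In every fixed dimension, the usual advantage of order $1/M$ over measuring and preparing requires entanglement among the copies, and an advantage of order $1/M^2$ survives without it. In the optimal qubit cloner this entanglement first appears in groups of about $2.405\sqrt M$ copies.

One case remains unsettled. We have not computed $M_0$, and for $5\le M<M_0$ we have proved $F_M$ optimal only among machines with output in the symmetric subspace. For any given $M$, checking the explicit inequalities (\ref{cond}) for $1\le r\le\lfloor M/2\rfloor$ would remove this restriction. The exact coefficient of $1/M^2$ in dimension $d\ge3$ is also open.

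\end{document}
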